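\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hull}{hull}

\begin{document}

\title[Isolated points on toric Hilbert schemes]{Isolated points on toric Hilbert schemes in four and five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Thomas reduced the connectedness of a toric Hilbert scheme
to that of its flip graph. We show that both can be disconnected for a
one by five matrix, and hence for matrices of every size with corank at
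least four. In corank four the flip graph can have any prescribed number
of isolated vertices or more, and each is a reduced isolated point of the
scheme. The same construction gives cyclic groups
$G\subset GL_4(\mathbb C)$ whose $G$-Hilbert schemes have arbitrarily
many isolated points. Four is the least number of variables in which the
toric Hilbert scheme of a lattice can be disconnected.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a sublattice of $\Z^n$, and grade the polynomial ring
$S=k[x_1,\dots,x_n]$ over a field $k$ by the group $\Z^n/L$. A homogeneous
ideal $I$ is {\em $L$-graded} if $S/I$ is one-dimensional in every degree
that contains a monomial. These ideals are parameterized by the {\em toric
Hilbert scheme} $H_L$ \cite{St,PS,HS}. Two cases have received most
attention. In the first, $L=\ker_{\Z}(A)$ for a $d\times n$ integer matrix
$A$ of rank $d$ with $\ker(A)\cap\N^n=\{0\}$. All matrices below satisfy
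these conditions. One then speaks of {\em $A$-graded} ideals, writes $H_A$
for $H_L$, and calls $n-d$ the {\em corank} of $A$. In the second,
$k=\mathbb C$ and $L$ has finite index. Then $H_L$ is the {\em $G$-Hilbert
scheme}, the moduli space of all $G$-clusters, for the diagonal group
$G=\Hom(\Z^n/L,\mathbb C^*)$.

Maclagan and Thomas introduced the {\em flip graph} on the monomial
$A$-graded ideals. Their main theorem says that $H_A$ is connected exactly
when this graph is \cite[Theorem 3.1]{MT}. They left open whether the graph
can be disconnected. As evidence that it can, they exhibited ideals with
fewer than $n-d$ flips, one of them for a one by five matrix
\cite[Remark 6.2]{MT}. They later proved that $H_L$ is smooth and
irreducible when $L$ has rank two \cite[Theorem 1.1]{MT2}, extending results
of \cite{GP,PS}.

The first disconnected toric Hilbert scheme is due to Santos \cite{San}. Its
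matrix has size $6\times 50$, and the proof goes through the {\em Baues
graph} of triangulations of the columns. (The same paper proposes a
$6\times 26$ example, about which see \cite[footnote 1]{FS}.) Disconnected
Baues graphs have since been found for products of two simplices \cite{Liu}
and for sets of $31$ and $24$ points in $\mathbb R^4$ \cite{FS,FS2}. All of
these have large corank. Cid-Ruiz \cite{CR} has found disconnected
multigraded Hilbert schemes in five variables, but their Hilbert functions
are not the toric ones.

Our main result, proved in Section 5, brings the size of the matrix down to
one by five. Triangulations cannot detect this, since the Baues graph of a
matrix with one row is connected.

\vspace{.1in}

\noindent{\bf Theorem 5.1.} For every $r\geq 1$ there is a lattice $L$ of
each of the following kinds such that, over every field, $H_L$ has at least
$r$ reduced isolated points, all of them monomial ideals without flips:
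\begin{enumerate}
\item[(a)] $L\subset\Z^4$, with $\Z^4/L$ finite and cyclic;
\item[(b)] $L=\ker_\Z(A)$, with $A$ a $1\times 5$ matrix of positive integers;
\item[(c)] $L=\ker_\Z(A)$, with $A$ a $d\times(d+4)$ matrix having a row of
ones, for any given $d\geq 2$.
\end{enumerate}

\vspace{.1in}

Part (a) concerns cyclic subgroups of $GL_4$, part (b) monomial curves in
$\mathbb A^5$, and the case $d=2$ of part (c) monomial curves in
$\mathbb P^5$. Adding columns gives all larger sizes.

\vspace{.1in}

\noindent{\bf Corollary 5.3.} Whenever $d\geq1$ and $n-d\geq 4$, there is a
$d\times n$ matrix whose flip graph and toric Hilbert scheme are
disconnected.

\vspace{.1in}

Section 2 recalls how to recognize an ideal without flips. In Section 3 we
orient the edges of the lattice-free tetrahedra of a fixed shape so that no
triangle is cyclic and no edge can be reversed. The use of such rigid
orientations is an idea of Santos \cite{San0,San}. The shape, with two skew
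edges near consecutive lattice planes, is suggested by Scarf's work on
lattice-free tetrahedra \cite{Sc}. In Section 4 we turn the orientation into
an ideal. The only computations needed are small enough to do by hand.

In Section 6 we check that four variables in Theorem 5.1(a) cannot be
replaced by three. We do not know whether five columns in Theorem 5.1(b) can
be replaced by four. More generally, corank three is the one corank that we
leave undecided.

\section{Flips and Blocked Generators}

In this section we restate the definition of a flip in the form that we
need. Let $M$ be a monomial $L$-graded ideal. Monomials outside $M$ are {\em
standard}, and a {\em generator} of $M$ always means a minimal monomial
generator. We write $m\sim m'$ if the monomials $m$ and $m'$ have the same
degree, and $\overline m$ for the standard monomial with
$\overline m\sim m$. Note that
\begin{equation}\label{coprime}
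m\in M \text{ and } m/x_i \text{ standard} \quad\Longrightarrow\quad
x_i\nmid\overline m,
\end{equation}
since otherwise $m/x_i$ and $\overline m/x_i$ would be distinct standard
monomials of the same degree. In particular a generator $g$ is coprime to
$\overline g$, so there is a term order with $g\succ\overline g$.

Let $W_g$ be the ideal generated by $g-\overline g$ and the generators of $M$
other than $g$. The generator $g$ is {\em flippable} if $M$ is the initial
ideal of $W_g$ for such an order. The {\em flip} is then the initial ideal of
$W_g$ for an order with $\overline g\succ g$, provided $\overline g\neq1$. For
$A$-graded ideals these are the edges of the flip graph, by
\cite[Lemma 2.9 and Theorem 2.11]{MT}.

\begin{definition}
A generator $g$ of $M$ is {\em blocked} by a generator $g'\neq g$ if the
monomial $\overline g\cdot\lcm(g,g')/g$ is standard.
\end{definition}

The link between flips and tangent vectors is due to Peeva and Stillman
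\cite{PS}. We include a proof that covers all lattices.

\begin{lemma}\label{blocked}
A generator is flippable if and only if it is not blocked. If all generators
of $M$ are blocked, then $M$ is a reduced isolated point of $H_L$.
\end{lemma}

\begin{proof}
Up to sign, the nonzero $S$-polynomials of the given generators of $W_g$ are
the monomials $\overline g\cdot\lcm(g,g')/g$. If one of them is standard, then
$M$ is not an initial ideal of $W_g$. None of them is divisible by $g$,
because $g$ is coprime to $\overline g$ and does not divide $g'$. So if they
all lie in $M$, they all reduce to zero, and $g$ is flippable.

The tangent space to $H_L$ at $M$ is $\Hom_S(M,S/M)_0$
\cite[Proposition 1.6]{HS}. An element $\phi$ of this space satisfies
$\phi(g)=t_g\overline g$ for scalars $t_g$. If $g'$ blocks $g$ and
$m=\lcm(g,g')$, then
\[ t_g\,\overline g\,m/g=\phi(m)=t_{g'}\,\overline{g'}\,m/g'. \]
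By coprimality $\overline g/g\neq\overline{g'}/g'$, so the two monomials here
are distinct. The first is standard, so the second lies in $M$, and $t_g=0$.
Hence the tangent space is zero when all generators are blocked.
\end{proof}

\section{A Rigid Orientation of a Rank Four Lattice}

This section contains the combinatorial part of the construction. Let
\[ \Lambda=\{(\lambda,p,q,h)\in\Z^4 \,:\,
   2q-28p-13\lambda\equiv 3h \pmod{78}\}. \]
We call $h$ the {\em level}. On $\Lambda$ we have $h\equiv\lambda\pmod 2$. A
triple $(\lambda,p,q)$ lifts to $\Lambda$ exactly when $3$ divides
$\lambda+p+q$, and the levels of its lifts then form a residue class modulo
$26$. Consider the four linear forms
\[ c_1=33\lambda+2p,\quad c_2=33\lambda-2p,\quad
   c_3=-33\lambda+2q,\quad c_4=-33\lambda-2q, \]
whose only linear relation is $c_1+c_2+c_3+c_4=0$. The involution
\[ \sigma(\lambda,p,q,h)=(-\lambda,-q,-p,h) \]
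permutes the $c_i$. It preserves $\Lambda$, because it changes
$2q-28p-13\lambda$ by $26(\lambda+p+q)$.

\begin{definition}
A finite nonempty set $X\subset\Lambda$ is {\em thin} if no $w\in\Lambda$
satisfies $c_i(w)<\max_X c_i$ for all four $i$. A vector $v\neq0$ is {\em
thin} if $\{0,v\}$ is thin.
\end{definition}

Thinness passes to nonempty subsets and is preserved by translations and by
$\sigma$.

We orient vectors by their level, with finitely many adjustments. Let
$D\subset\Lambda$ consist of the four vectors $(0,p,q,0)$ with $(p,q)$ in
\[ (-1,-14),\quad(-1,25),\quad(14,1),\quad(-25,1). \]
Let $P\subset\Lambda$ consist of the nine vectors $(1,p,q,-1)$ with $(p,q)$ in
\begin{gather*}
(2,-6),\quad(3,8),\quad(4,-17),\quad(5,-3),\quad(6,11),\\
(16,-5),\quad(17,9),\quad(-9,-4),\quad(-8,10),
\end{gather*}
and let $Q=-\sigma(P)$ consist of the corresponding vectors $(1,q,p,1)$.

\begin{definition}
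A vector $v\in\Lambda$ is {\em positive} if $v\in D\cup P\cup(-Q)$, or if
$h(v)>0$ and $v\notin Q\cup(-P)$. It is {\em negative} if $-v$ is positive. A
positive vector $v$ {\em splits} if there is a $w$ such that $w$ and $v-w$ are
positive and $\{0,w,v\}$ is thin.
\end{definition}

No vector is both positive and negative, and $\sigma$ preserves positivity.
Every positive vector has level at least $-1$, and every vector of level at
least $2$ is positive. The goal of this section is the following.

\begin{theorem}\label{rigid}
\begin{enumerate}
\item[(a)] Every thin vector is positive or negative.
\item[(b)] No three positive thin vectors have sum zero.
\item[(c)] Every positive thin vector splits.
\end{enumerate}
\end{theorem}

We first locate the thin vectors and enough thin triangles. Call a nonzero
$u\in\Lambda$ a {\em step} if $\lambda=0$, $\min(|p|,|q|)\leq1$ and
$\max(|p|,|q|)\leq33$. Let
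\[ R=\{(1,p,q,h)\in\Lambda \,:\, |p|\leq17,\ |q|\leq17\}. \]
We abbreviate both steps and elements of $R$ to $(p,q;h)$.

\begin{lemma}\label{thin}
\begin{enumerate}
\item[(a)] Every thin vector is a step or lies in $R\cup(-R)$.
\item[(b)] A finite nonempty set on which $\lambda=0$, $p$ varies by at most
$1$, and $q$ varies by at most $33$ is thin.
\item[(c)] If $v,v'\in R$ differ by a step, then $\{0,v,v'\}$ or
$\{0,-v,-v'\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $(\mu,p,q,h)$ satisfies $c_i<\max_Xc_i$ for all $i$ exactly when
$p\in I_\mu$ and $q\in J_\mu$, where $I_\mu$ and $J_\mu$ are the possibly empty
open intervals
\begin{align*}
I_\mu&=\Bigl(\min_X\bigl(p-16.5(\lambda-\mu)\bigr),\
             \max_X\bigl(p+16.5(\lambda-\mu)\bigr)\Bigr),\\
J_\mu&=\Bigl(\min_X\bigl(q+16.5(\lambda-\mu)\bigr),\
             \max_X\bigl(q-16.5(\lambda-\mu)\bigr)\Bigr).
\end{align*}
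As $\mu$ increases, $I_\mu$ shrinks and $J_\mu$ grows. If one of $I_\mu,J_\mu$
contains an integer and the other contains three consecutive integers, then
$X$ is not thin.

(a) Let $X=\{0,(\lambda,p,q,h)\}$ be thin, with $\lambda\geq0$. If
$\lambda\geq2$, then $I_1$ and $J_1$ both have length at least $33$, which is
impossible.

If $\lambda=1$, then $J_1$ and $I_0$ have length at least $33$. So neither of
\begin{align*}
I_1&=(\min(16.5,p),\ \max(-16.5,p)),\\
J_0&=(\min(0,q+16.5),\ \max(0,q-16.5))
\end{align*}
contains an integer. This gives $|p|,|q|\leq17$.

If $\lambda=0$, then $J_1$ and $I_{-1}$ have length at least $33$. So neither
$I_1$ nor $J_{-1}$ contains an integer, which gives $|p|,|q|\leq33$. Suppose
that $|p|,|q|\geq2$. If $pq<0$, then $I_0\times J_0$ contains one of
$\pm(1,-1)$. If $pq>0$, then $(p,q)\neq\pm(2,2)$ because $3$ divides $p+q$, so
$I_0\times J_0$ contains one of $\pm(1,2),\pm(2,1)$. All these points lift to
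$\Lambda$, a contradiction.

(b) Here $I_0$ contains no integer and $J_{-1}$ is empty. This excludes
$\mu\geq0$ and $\mu\leq-1$ respectively.

(c) Write $v=(p,q;h)$ and $v'=(p',q';h')$, and suppose first that
$|p-p'|\leq1$. For $X=\{0,v,v'\}$ the interval
\[ I_1=(\min(16.5,p,p'),\ \max(-16.5,p,p')) \]
contains no integer. Since $\{q,q'\}\neq\{-17,17\}$, the interval $J_0$ lies
in $(-\frac12,0)$ or in $(0,\frac12)$. Hence $X$ is thin. If $|q-q'|\leq1$,
the same argument shows that $-\sigma(X)$ is thin, and so $-X$ is thin.
\end{proof}

For $v,v'\in R$ we draw an {\em arrow} $v\to v'$ if $v'-v$ is a positive step.
The map $-\sigma$ sends $(p,q;h)\in R$ to $(q,p;-h)\in R$. It reverses arrows,
exchanges positive and negative elements, and exchanges $P$ and $Q$.

A step of level zero satisfies $q\equiv14p\pmod{39}$, or equivalently
$p\equiv14q\pmod{39}$. Hence the steps of level zero are the elements of
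$D\cup(-D)$, and the arrows within one level are given by adding elements of
$D$. The following table lists all arrows within level $-1$ that involve $P$.
\[
\begin{array}{c|l|c}
v\in P & \text{all } v' \text{ with } v\to v' &
\text{all } v'\notin P \text{ with } v'\to v\\ \hline
(2,-6)  & (16,-5)           & (-12,-7)\\
(3,8)   & (2,-6),\ (17,9)   & (-11,7)\\
(4,-17) & (3,8)             & \\
(5,-3)  & (4,-17)           & \\
(6,11)  & (5,-3)            & (7,-14)\\
(16,-5) & (-9,-4)           & \\
(17,9)  & (16,-5),\ (-8,10) & \\
(-9,-4) & (5,-3)            & \\
(-8,10) & (-9,-4),\ (6,11)  & (-7,-15)
\end{array}
\]

\begin{lemma}\label{upset}
No arrow goes from a positive element of $R$ to a negative one.
\end{lemma}

\begin{proof}
Arrows do not decrease the level, so such an arrow would join the levels
$(-1,-1)$, $(1,1)$ or $(-1,1)$. In the first case it would leave $P$ within
level $-1$, which the table excludes. The second case follows from the first
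by applying $-\sigma$. In the third case it would go from $P$ to $Q$. The
values of $p$ and of $q$ on $P$ are respectively
\[ \{-9,-8,2,3,4,5,6,16,17\},\qquad \{-17,-6,-5,-4,-3,8,9,10,11\}, \]
and on $Q$ the two sets are interchanged. They are at distance two from each
other, so no element of $Q$ differs from an element of $P$ by a step.
\end{proof}

\begin{lemma}\label{pred}
For every positive $v\in R$ there is a positive $v'\in R$ with $v'\to v$.
\end{lemma}

\begin{proof}
Every element of $P$ occurs in the middle column of the table. So we may
assume that $v=(p,q;h)$ with $h\geq1$ and $v\notin Q$.

Suppose that $v'\to v$ for some $v'$ of the same level. We are done unless
$v'\in Q$. In that case $-\sigma(v)$ is in the last column of the table, and
$v$ is the head of one of the following arrows, each of which starts in $P$:
\begin{align*}
(2,-6;-1)&\to(-15,-7;1), & (-8,10;-1)&\to(-7,-12;1),\\
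(3,8;-1)&\to(-14,7;1),   & (6,11;-1)&\to(7,-11;1).
\end{align*}

Now suppose that $v$ receives no arrow from its own level. One of
$(p+1,q+14;h)$ and $(p+1,q-25;h)$ lies in $R$ unless $p=17$ or $4\leq q\leq7$.
One of $(p-14,q-1;h)$ and $(p+25,q-1;h)$ lies in $R$ unless $q=-17$ or
$-7\leq p\leq-4$. Since $(1,17,-17)$ does not lift to $\Lambda$, we get
$-7\leq p\leq-4$ and $4\leq q\leq7$. At level $1$ we have
$q\equiv14p+8\pmod{39}$, which for these four values of $p$ gives
$q=-12,2,16,-9$. Hence $h\geq3$. Put $v'=(p-1,q-17;h-2)$. Then $v'\in R$ and
$v'\to v$. Since $-13\leq q-17\leq-10$, we have $v'\notin Q$, so $v'$ is
positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(a) Every vector of nonzero level is positive or negative. By Lemma
\ref{thin}(a), a thin vector of level zero is a step, so it lies in
$D\cup(-D)$.

(b) By Lemma \ref{thin}(a), the values of $\lambda$ on three such vectors
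would be $1,0,-1$ or $0,0,0$. The first case contradicts Lemma \ref{upset}. In
the second case the three levels are nonnegative, hence zero, so the vectors
lie in $D$. Applying $\sigma$ if necessary, two of them have $p=-1$. The three
values of $p$ then add up to $-3$, $12$ or $-27$, a contradiction.

(c) The set $\{0,-w,-v\}$ is a translate of $\{0,v-w,v\}$. So to split $v$ as
a sum of positive vectors $w$ and $v-w$, it is enough that $\{0,w,v\}$ or its
negative be thin. By Lemmas \ref{pred} and \ref{thin}(c), every positive
element of $R$ splits. Applying $\sigma$, so does every positive element of
$-R$.

It remains to split a positive step $u=(p,q;h)$. Using $\sigma$ we may assume
that $|p|\leq1$. Each of the following four steps is the difference along an
arrow $v\to v'$ with $v$ negative and $v'$ positive.
\[
\begin{array}{c|c|c}
u & v & v'\\ \hline
(-1,-14;0) & (-6,2;1)   & (-7,-12;1)\\
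(-1,25;0)  & (7,-14;-1) & (6,11;-1)\\
(1,-22;2)  & (1,16;-3)  & (2,-6;-1)\\
(1,17;2)   & (2,-9;-3)  & (3,8;-1)
\end{array}
\]
Since $\{0,-v,u\}$ is a translate of $\{0,v,v'\}$, Lemma \ref{thin}(c) shows
that these steps split as $(-v)+v'$. They account for all cases with $h=0$,
and all cases with $h=2$ and $p=1$.

In the remaining cases we choose $w$ among these four steps. If
$p\in\{-1,0\}$ and $h\geq2$, take $w=(-1,-14;0)$ when $q\leq0$ and
$w=(-1,25;0)$ when $q>0$. If $p=1$ and $h\geq4$, take $w=(1,-22;2)$ when
$q\leq0$ and $w=(1,17;2)$ when $q>0$. Then $u-w$ has level at least $2$, so it
is positive, and $\{0,w,u\}$ is thin by Lemma \ref{thin}(b).
\end{proof}

\section{From the Orientation to the Toric Hilbert Scheme}

In this section we embed $\Lambda$ in $\Z^n$ in such a way that, in each
degree, the monomials of nearly maximal level form a thin set. The orientation
then selects a standard monomial among them. We allow some error in the
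embedding, which Section 5 will use.

Put $|v|=\max_i|c_i(v)|$. Then $|v|+|h(v)|$ is a norm on
$\Lambda\otimes\mathbb R$. We have $|\lambda(v)|\leq|v|/33$ and
$\max_ic_i(v)\geq|v|/3$.

\begin{definition}
Let $n\geq4$. A homomorphism $B=(b_1,\dots,b_n):\Lambda\to\Z^n$ is {\em
admissible} if there are a number $N\geq100$ and positive multiples $\beta_i$
of the $b_i$ such that
\[ \beta_i=Nc_i+h+\eta_i\quad(i\leq4),\qquad
   \beta_i=-h+\eta_i\quad(i\geq5), \]
where, for all $i$ and all $v\in\Lambda$,
\begin{equation}\label{err1}
|\eta_i(v)|\leq\frac{N|\lambda(v)|}{100}+\frac{|v|+|h(v)|}{1000}.
\end{equation}
\end{definition}

Condition (\ref{err1}) implies
\begin{equation}\label{err2}
|\eta_i(v)|\leq\frac{N|v|+|h(v)|}{1000}.
\end{equation}
As usual, $u^+$ denotes the coordinatewise maximum of $u\in\Z^n$ and $0$.

\begin{theorem}\label{ideal}
Let $B$ be admissible and $L=B(\Lambda)$. Then $L$ has rank four, and
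$L\cap\N^n=\{0\}$ if $n\geq5$. The monomial ideal
\[ M_B=\langle x^{(Bv)^+}\,:\, v\in\Lambda \text{ is positive}\rangle \]
is $L$-graded, and all its generators are blocked. For a thin vector $v$, the
monomial $x^{(Bv)^+}$ lies in $M_B$ if and only if $v$ is positive.
\end{theorem}

We prove this through four lemmas. The {\em fiber} of $u\in\Z^n$ is
$F_u=\{v\in\Lambda: Bv\leq u\}$. For a finite nonempty $X\subset\Lambda$, let
$\hull(X)$ be the fiber with $u_i=\max_Xb_i$. It is contained in every fiber
that contains $X$. We say that $v$ {\em beats} $w$ if $v-w$ is positive. A
{\em winner} of a set is an element that beats all the others. A set has at
most one winner.

\begin{lemma}\label{bounded}
The map $B$ is injective, and $L\cap\N^n=\{0\}$ if $n\geq5$. If $v_0$ lies in
a fiber $F$, then only finitely many $v\in F$ have $h(v)\geq h(v_0)$.
\end{lemma}

\begin{proof}
By (\ref{err2}), every $v\in\Lambda$ satisfies
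\begin{equation}\label{growth}
\max_{i\leq4}\beta_i(v)\geq 0.33N|v|+h(v)-0.001|h(v)|.
\end{equation}
If $h(v)\geq0$, the right side is at least $(|v|+h(v))/2$. Applied to $\pm v$
this gives injectivity, and applied to $v-v_0$ it gives finiteness. Suppose
that $n\geq5$, $v\neq0$ and $Bv\leq0$. Then $h(v)<0$, so $\beta_5(v)\leq0$ and
(\ref{err2}) give $0<|h(v)|\leq N|v|/999$. This makes the right side of
(\ref{growth}) positive, a contradiction.
\end{proof}

For the next two lemmas, fix a finite nonempty set $X\subset\Lambda$ and put
$m_i=\max_Xc_i$ and $s=m_1+m_2+m_3+m_4$. If two points both satisfy
$c_i\leq m_i$ for all $i$, then their difference $v$ has $|v|\leq s$. There is
a real triple $(\lambda,p,q)$ at which $c_i=m_i-s/4$ for all $i$. Moving
$\lambda$ and $p$ by at most $1/2$ and $q$ by at most $3/2$, we reach a triple
that lifts to $\Lambda$. So some $w\in\Lambda$ satisfies
\begin{equation}\label{center}
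c_i(w)<m_i-s/4+20\qquad(1\leq i\leq 4).
\end{equation}
In particular, $s<80$ if $X$ is thin.

\begin{lemma}\label{fat}
If $X$ is not thin, then there is a $w\in\Lambda$ with $h(w)\geq\min_Xh+10$
and $b_i(w)<\max_Xb_i$ for all $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Let $\rho=\max(1,s/84)$. There is a $w\in\Lambda$ with $c_i(w)\leq m_i-\rho$
for $i\leq4$. This holds by the definition of thinness if $s\leq84$, and by
(\ref{center}) if $s>84$. Adding a multiple of $(0,0,0,26)$, we may assume
that
\[ 0.1N\rho\leq h(w)-\min_Xh<0.1N\rho+26\leq0.36N\rho. \]
For all $z\in X$ we have $|w-z|\leq s\leq84\rho$. If $i\leq4$, choose $z\in X$
with $c_i(z)=m_i$. Then (\ref{err2}) gives
\[ \beta_i(w-z)\leq(-1+0.37+0.084)N\rho<0. \]
If $i\geq5$, choose $z\in X$ of least level. Then
\[ \beta_i(w-z)\leq(-0.0999+0.084)N\rho<0.\qedhere \]
\end{proof}

\begin{lemma}\label{nointruder}
If $X$ is thin, then no point of $\hull(X)\setminus X$ beats every point of
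$X$.
\end{lemma}

\begin{proof}
Suppose that $w$ is such a point. Choose $i\leq4$ maximizing $t=c_i(w)-m_i$.
Since $X$ is thin, $t\geq0$. The four numbers $c_j(w)-m_j$ are at most $t$ and
have sum $-s$, so each is at least $-s-3t$. Choose $z\in X$ maximizing $b_i$,
and put $v=w-z$ and $t'=c_i(v)$. Then $v$ is positive, $\beta_i(v)\leq0$,
$t'\geq t$, and
\[ |v|\leq s+3t\leq80+3t'. \]
If $t'\geq1$, then (\ref{err2}) and $h(v)\geq-1$ give
\[ \beta_i(v)\geq Nt'-N(80+3t')/1000-1.001>0, \]
which is false. Hence $t'=t=0$.

It follows that $X\cup\{w\}$ has the same maxima $m_j$ as $X$, so $v$ is thin.
Since $c_i(v)=0$ and $c_i$ is odd on $R\cup(-R)$, Lemma \ref{thin}(a) shows
that $v$ is a step. Thus $\lambda(v)=0$ and $h(v)\geq0$. Now (\ref{err1})
gives $0\geq\beta_i(v)\geq h(v)-(80+h(v))/1000$, so $h(v)=0$ and $v\in D$. But
no $c_i$ vanishes on an element of $D$.
\end{proof}

\begin{lemma}\label{winner}
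Every nonempty fiber has a winner. If $X$ is thin, then the winner of
$\hull(X)$ lies in $X$.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty fiber. By Lemma \ref{bounded} the level attains a
maximum $\ell$ on $F$, and the set $Y=\{v\in F: h(v)\geq\ell-2\}$ is finite.
It is thin, since otherwise Lemma \ref{fat} would give a point of $F$ of level
greater than $\ell$. By Theorem \ref{rigid}(a) and (b), beating is a total
order on $Y$. Let $v$ be the winner of $Y$. It equals or beats a point of
level $\ell$, so $h(v)\geq\ell-1$. The points of $F\setminus Y$ have level at
most $\ell-3$, so $v$ beats them too. The second statement follows from Lemma
\ref{nointruder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
The statements about $L$ follow from Lemma \ref{bounded}. For $u\in\N^n$, the
monomials of the same degree as $x^u$ are the $x^{u-Bv}$ with $v\in F_u$. Such
a monomial lies in $M_B$ exactly when $v+w\in F_u$ for some positive $w$, that
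is, when some point of $F_u$ beats $v$. By Lemma \ref{winner} it is standard
exactly when $v$ is the winner of $F_u$. Hence $M_B$ is $L$-graded.

If $v$ is thin and not positive, then it is negative, and the winner of
$\hull(\{0,v\})=F_{(Bv)^+}$ is $0$. So $x^{(Bv)^+}$ is standard. This proves
the last statement.

Let $g$ be a generator of $M_B$. Since $g$ and $\overline g$ are coprime, we
can write $g=x^{(Bv)^+}$ and $g/\overline g=x^{Bv}$, where $v\neq0$ is the
winner of $\hull(\{0,v\})$. In particular $v$ is positive. If $v$ were not
thin, Lemma \ref{fat} would give a vector $w$ of level at least $9$ with
$b_i(w)<\max(0,b_i(v))$ for all $i$. Then $x^{(Bw)^+}$ would be a proper
divisor of $g$ lying in $M_B$. So $v$ is thin.

By Theorem \ref{rigid}(c) there is a thin set $\{0,w,v\}$ with $w$ and $v-w$
positive. Its hull is $F_u$, where $x^u=\lcm(g,x^{(Bw)^+})$. By Lemma
\ref{winner} the winner of $F_u$ is $v$, so $\overline g\,x^u/g$ is standard.
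The same lemma shows that the winner of $F_{(Bw)^+}$ is $w$. Hence
$u\neq(Bw)^+$, which means that $g$ does not divide $x^{(Bw)^+}$. This
monomial lies in $M_B$, so it is divisible by a generator $g'\neq g$. Since
$\lcm(g,g')$ divides $x^u$, the generator $g'$ blocks $g$.
\end{proof}

\begin{example}
The vectors $(1,0,5,-1)$, $(0,1,14,0)$, $(0,0,3,2)$, $(0,0,0,26)$ form a basis
of $\Lambda$. Taking $n=4$ and $b_i=100c_i+h$, we find that $H_L$ has a
reduced isolated point when $L$ is spanned by the rows of
\[ \left(\begin{array}{rrrr}
3299&3299&-2301&-4301\\
200&-200&2800&-2800\\
2&2&602&-598\\
26&26&26&26
\end{array}\right). \]
We have made no attempt to keep the entries small.
\end{example}

\section{Disconnected Toric Hilbert Schemes from Curves in $\mathbb A^5$}

The lattice of a matrix is saturated, so we still have to control the torsion
of $\Z^n/L$. We also want many ideals for a single lattice. The error allowed
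in an admissible map is large enough for both purposes.

\begin{theorem}\label{main}
For every $r\geq 1$ there is a lattice $L$ of each of the following kinds such
that, over every field, $H_L$ has at least $r$ reduced isolated points, all of
them monomial ideals without flips:
\begin{enumerate}
\item[(a)] $L\subset\Z^4$, with $\Z^4/L$ finite and cyclic;
\item[(b)] $L=\ker_\Z(A)$, with $A$ a $1\times 5$ matrix of positive integers;
\item[(c)] $L=\ker_\Z(A)$, with $A$ a $d\times(d+4)$ matrix having a row of
ones, for any given $d\geq 2$.
\end{enumerate}
\end{theorem}

Let $\Lambda_0$ be the kernel of the surjection $h:\Lambda\to\Z$, and fix
$v_0\in\Lambda$ of level one, so that $\Lambda=\Lambda_0\oplus\Z v_0$.

\begin{lemma}\label{smith}
There are homomorphisms $\epsilon_1,\dots,\epsilon_4:\Lambda\to\Z$ such that,
for all integers $K$ and $N$, the four forms $K(Nc_i+h)+\epsilon_i$ map
$\Lambda_0$ isomorphically onto a direct summand of $\Z^4$.
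\end{lemma}

\begin{proof}
By the Smith normal form there are bases $f_1,f_2,f_3$ of $\Lambda_0$ and
$e_1,\dots,e_4$ of $\Z^4$ such that $(c_1,\dots,c_4)$ sends $f_j$ to a
multiple $\delta_je_j$. Let $(\epsilon_1,\dots,\epsilon_4)$ send $f_j$ to
$e_{j+1}$ and $v_0$ to $0$. The given forms then send $f_j$ to
$KN\delta_je_j+e_{j+1}$. Together with $e_1$, these three vectors are a basis
of $\Z^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be $4$, $5$ or $d+4$ in the three cases. Put $N=2600r$, let $K$ be a
large integer, and set $b_i=K(Nc_i+h)+\epsilon_i$ for $i\leq4$. If $n=5$, set
$b_5=-h$. If $n\geq6$, set $b_5=\dots=b_{n-1}=-h$ and
\[ b_n=-(b_1+\dots+b_{n-1})=-(4K-n+5)h-(\epsilon_1+\dots+\epsilon_4). \]
Let $B=(b_1,\dots,b_n)$ and $L=B(\Lambda)$.

For $1\leq j\leq r$, let $T_j$ be the automorphism of $\Lambda$ that adds
$26j\lambda$ to the level and fixes $\lambda$, $p$ and $q$. Divide $b_iT_j$ by
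$K$ for $i\leq4$, and divide $b_nT_j$ by $4K-n+5$ if $n\geq6$. Each resulting
error $\eta_i$ is $\pm26j\lambda$ plus a form that tends to zero as $K$ grows.
Since $26j\leq N/100$, all the maps $BT_j$ are admissible for large $K$. They
all have image $L$. By Theorem \ref{ideal} and Lemma \ref{blocked}, the ideals
$M_j=M_{BT_j}$ have no flips and are reduced isolated points of $H_L$.

These ideals are distinct. Indeed, let $j<l$ and consider the elements
\[ v=(-6,5;3),\qquad v'=(-6,5;3-26(l-j)) \]
of $R$. They are thin by Lemma \ref{thin}(c). The first is positive, the
second is negative, and $T_jv=T_lv'$. By the last statement of Theorem
\ref{ideal}, the monomial $x^{(BT_jv)^+}$ lies in $M_j$ but not in $M_l$.

If $n=4$, then $\Z^4/L$ is finite because $L$ has rank four. It is cyclic
because it is a quotient of $\Z^4/B(\Lambda_0)\cong\Z$. This proves (a).

Let $n\geq5$, and suppose that $Bv\in m\Z^n$ for a positive integer $m$. The
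fifth coordinate shows that $m$ divides $h(v)$. Lemma \ref{smith}, applied to
$v-h(v)v_0$, then gives $v\in m\Lambda$. So $\Z^n/L$ is free of rank $n-4$, and
$L=\ker_\Z(A)$ for any matrix $A$ whose rows are a basis of $L^\perp$. We have
$L\cap\N^n=\{0\}$ by Theorem \ref{ideal}. If $n=5$, this forces the entries of
$A$ to be nonzero and of one sign, which proves (b). If $n\geq6$, then
$(1,\dots,1)$ is a primitive vector of $L^\perp$ and may be taken as a row of
$A$. This proves (c).
\end{proof}

\begin{corollary}\label{allsizes}
Whenever $d\geq1$ and $n-d\geq4$, there is a $d\times n$ matrix whose flip
graph and toric Hilbert scheme are disconnected.
\end{corollary}

\begin{proof}
By Theorem \ref{main} there is a $d\times(d+4)$ matrix $A$ with distinct
monomial $A$-graded ideals $M_1,M_2$ whose generators are all blocked. Choose
a linear functional on $\Z^d$ that is positive on the columns of $A$, and use
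it to give each monomial a weight. Let $\omega$ be the weight of the least
common multiple of all generators of $M_1$. Form $A'$ by appending to $A$ any
$n-d-4$ columns from $\N A$ of weight greater than $\omega$. Adding the new
variables to $M_i$ gives a monomial $A'$-graded ideal $M_i'$.

Let $M$ be any monomial $A'$-graded ideal containing $M_1$. By comparing
Hilbert functions, $M$ and $M_1$ agree in weights at most $\omega$. So every
generator of $M_1$ is a blocked generator of $M$. A flip of $M$ contains all
generators of $M$ except the flipped one, and hence it again contains $M_1$.
Since $M_1'$ contains $M_1$ and $M_2'$ does not, the flip graph of $A'$ is
disconnected. By \cite[Theorem 3.1]{MT}, so is $H_{A'}$.
\end{proof}

\section{Toward the Smallest Disconnected Example}

We finish by asking how far Theorem \ref{main} is from optimal. For part (a)
the answer is given by the next statement. We claim no priority for it, and
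prove it only so that the optimality can be checked here.

\begin{proposition}\label{three}
If $n\leq3$, then $H_L$ is connected for every $L\subseteq\Z^n$.
\end{proposition}

If $L$ has rank at most one, then $H_L$ is a point, $\mathbb A^1$ or
$\mathbb P^1$. Rank two is covered by \cite[Theorem 1.1]{MT2}. So let $L$ have
finite index in $\Z^3$, and let $M\subset k[x,y,z]$ be a monomial $L$-graded
ideal. For a generator $g$, let $\alpha(g)$ be the exponent of $x$ in
$\overline g$. The generators not involving $x$ are the pure powers $y^e$ and
$z^f$, and the {\em mixed} generators $g=y^\beta z^\gamma$ with
$\beta,\gamma>0$. For a mixed generator $\overline g=x^{\alpha(g)}$. For the
pure powers we write
\[ \overline{y^e}=x^{\alpha_y}z^{\gamma_y},\qquad
   \overline{z^f}=x^{\alpha_z}y^{\beta_z}. \]

Both lemmas below start from the same situation. Suppose that a generator
$g=y^\beta z^\gamma$, with $\beta\geq0$, is blocked by a generator with a
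smaller exponent of $z$. Then there is a pair $(a,b)\neq(0,0)$ such that
\[ x^ay^b\,\overline g \text{ is standard}\qquad\text{and}\qquad
   m=x^ay^bg/z\in M. \]
Choose $(a,b)$ minimal. By (\ref{coprime}), $x\nmid\overline m$ if $a>0$, and
$y\nmid\overline m$ if $b>0$. Since $z\overline m\sim x^ay^b\overline g$ and
$z\nmid\overline g$, we have $z\overline m\in M$.

When $a>0$ we write $\overline m=y^sz^t$. If moreover $t<f-1$, then
$z\overline m$ is divisible by a mixed generator $g'=y^{\beta'}z^{t+1}$, and
\begin{equation}\label{larger}
x^{\alpha(g')}y^{s-\beta'}\sim x^ay^b\,\overline g,\qquad
\alpha(g')\geq\alpha(g)+a.
\end{equation}
The inequality holds because otherwise cancelling $x^{\alpha(g')}$ would leave
two distinct standard monomials of the same degree.

\begin{lemma}\label{pure}
If $z^f$ is blocked, then there is a mixed generator
$g'=y^{\beta'}z^{\gamma'}$ with $\alpha(g')>\alpha_z$ and $\beta'+\beta_z<e$.
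The analogous statement holds for $y^e$.
\end{lemma}

\begin{proof}
Take $g=z^f$ above. If $a=0$, then $m$ is divisible by a mixed generator
$g'=y^bz^{\gamma'}$. We have
$x^{\alpha(g')}z^{f-\gamma'}\sim x^{\alpha_z}y^{\beta_z+b}$. The right side and
$z^{f-\gamma'}$ are standard, so $b+\beta_z<e$ and $\alpha(g')>\alpha_z$.

If $a>0$, then $t<f-1$, since otherwise the standard monomials $x^ay^b$ and
$y^s$ would have the same degree. So (\ref{larger}) gives
$\alpha(g')>\alpha_z$ and
$x^{\alpha(g')-\alpha_z-a}y^{s-\beta'}\sim y^{\beta_z+b}$. The power of $x$ on
the left and the power of $y$ on the right are standard, which forces
$s-\beta'\geq\beta_z+b$. Hence $\beta'+\beta_z\leq s<e$.
\end{proof}

\begin{lemma}\label{improve}
If some generator has $\alpha(g)>0$, then some generator that is not blocked
has $\alpha(g)>0$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be the largest value of $\alpha(g)$. If it is attained by $y^e$
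or $z^f$, we are done by Lemma \ref{pure}. So let $\alpha>\alpha_y,\alpha_z$ be
attained by a mixed generator $g=y^\beta z^\gamma$. We may assume that $g$ is
blocked, and by symmetry that we are in the situation above. We claim that,
possibly after exchanging $y$ and $z$, there are $s\geq1$, $j\geq0$ and
$\alpha'\geq\alpha$ such that
\begin{equation}\label{claim}
y^{s-1}z^{f-1}\text{ and }x^{\alpha'}z^j\text{ are standard, and }\
y^sz^f\sim x^{\alpha'}z^j.
\end{equation}

If $a>0$, then (\ref{larger}) and the maximality of $\alpha$ force $t=f-1$.
Thus $y^sz^f\sim x^{\alpha+a}y^b$. Since $\alpha_z<\alpha$ we have $s\geq1$, so
$y$ divides $\overline m$ and $b=0$. This is (\ref{claim}).

If $a=0$, then $m$ is divisible by a generator $g'=y^{\beta+b}z^{\gamma'}$, and
$z^{\gamma-\gamma'}\overline{g'}\sim x^\alpha y^b$. If $g'$ were mixed, then
cancelling $\overline{g'}=x^{\alpha(g')}$ would leave two distinct standard
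monomials. So $g'=y^e$. Then $m/y=y^{e-1}z^{\gamma-1}$ is standard and
$y^ez^\gamma\sim x^\alpha y^b$. This is (\ref{claim}) with $y$ and $z$
exchanged.

Now (\ref{claim}) gives $y^{s+\beta_z}\sim x^{\alpha'-\alpha_z}z^j$, so
$s+\beta_z\geq e$. It also shows that every mixed generator is divisible by
$y^s$. By Lemma \ref{pure}, $z^f$ is not blocked. If $\alpha_z$ were zero, we
would get $y^{s+\beta_z-e}z^{\gamma_y}\sim x^{\alpha'-\alpha_y}z^j$. The left
side divides $y^{s-1}z^{f-1}$, so these would be distinct standard monomials.
Hence $\alpha_z>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
An $L$-graded ideal lies in the same connected component as its initial
ideals. So it suffices to connect each monomial $L$-graded ideal $M$ to the
initial ideal $M_0$ of the lattice ideal of $L$, for the lexicographic order
$x\succ y\succ z$.

If $M\neq M_0$, then some generator satisfies $g\prec\overline g$. We may take
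it not to be blocked. This follows from Lemma \ref{improve} if some
$\alpha(g)$ is positive. Otherwise $g$ must be $z^f$, and Lemma \ref{pure}
applies. By Lemma \ref{blocked}, $W_g$ is $L$-graded, and both $M$ and
$M'=in_\succ(W_g)$ are initial ideals of it. The standard monomials of $M$ are
nonzero modulo $W_g$. So in every degree the standard monomial of $M'$ is at
most that of $M$, and in the degree of $g$ it is smaller. Thus the product of
the finitely many standard monomials decreases, and repeating the step leads
to $M_0$.
\end{proof}

\begin{remark}
For matrices our results stop one step short of a classification. The scheme
$H_A$ is always connected in corank at most two, and by Corollary
\ref{allsizes} it can be disconnected for every size of corank at least four.
We have not been able to decide corank three, even for one by four matrices.
The least number of columns of a matrix with a disconnected flip graph is
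therefore four or five. Baues graphs of point configurations of corank three
are connected \cite{AS}, and the experiments reported in \cite{MT} found no
ideal with fewer than three flips in that corank. We expect that $H_A$ is
always connected in corank three.
\end{remark}

\end{document}
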